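\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\allowdisplaybreaks[1]

\title{The Szab\'o--Tardos Bound Is Not Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $m(n,d)$ be the largest integer such that every sequence of $n$ vectors in $\bR^d$, with distinct entries in each coordinate, has a subsequence of that length in which one of the $2^d$ sign patterns never occurs as a difference. In 2001, Szab\'o and Tardos proved that $m(n,d) = O(n^{e_d})$ for an explicit exponent $e_d$, where $e_1 = 1/2$ and $e_2 = 5/8$. For $d=1$ this is tight, by the Erd\H{o}s--Szekeres theorem. We show that the exponent can be lowered for every $d \ge 2$, and that $m(n,2) = O(n^{0.6246})$.
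\end{abstract}

\maketitle

\section{Introduction}

Let $v_1,\dotsc,v_n$ be vectors in $\bR^d$, no two of which agree in any coordinate. The \emph{sign pattern} of a pair $i<j$ is the element of $\{+,-\}^d$ that lists the signs of the coordinates of $v_j-v_i$. For $\sigma \in \{+,-\}^d$, a set of indices is \emph{$\sigma$-free} if none of its pairs has sign pattern $\sigma$. Let $m(n,d)$ be the largest integer $m$ such that every such sequence has a $\sigma$-free set of size $m$ for some $\sigma$. The Erd\H{o}s--Szekeres theorem on monotone subsequences [\ref{es}] says that $m(n,1) = \lceil \sqrt n\rceil$.

Szab\'o and Tardos [\ref{st}] introduced this Ramsey-type function, and raised the problem of determining its growth. They proved that $\sqrt n \le m(n,d) = O(n^{e_d})$, where
\[ e_d = 1 - \max_{1 \le q \le d+1} \frac{b(d,q)}{q\,2^d} \qquad\text{and}\qquad b(d,q) = \sum_{j=0}^{q-1}\binom dj. \]
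Thus $e_1 = 1/2$, $e_2 = 5/8$ and $e_3 = 17/24$. Tidor, Wang and Yang [\ref{twy}] related the case $d=2$ to a question of Loh [\ref{loh}] on colour-avoiding paths, and Cao [\ref{cao}] recently proved the conjecture of Szab\'o and Tardos that $m(n,2)/\sqrt n$ tends to infinity. The upper bound quoted in [\ref{cao}] is still the original one, and as far as we know its tightness has been undecided for every $d \ge 2$. We settle this in all dimensions.

\begin{theorem}\label{main}
For every integer $d \ge 2$, there exists $\varepsilon_d > 0$ such that $m(n,d) = O(n^{e_d-\varepsilon_d})$.
\end{theorem}

In the plane the construction is simpler, and we give an explicit exponent.

\begin{theorem}\label{mainplane}
$m(n,2) = O(n^{0.6246})$.
\end{theorem}

The saving is small, and we do not determine the true exponent for any $d \ge 2$. What the theorems show is that lattice constructions do not give it. The exponent $e_d$ arises by ordering a box in $\bZ^q$ with $d+1$ generic linear forms. For $b(d,q)$ of the patterns $\sigma$, the box can be covered by parallel lines, each meeting a $\sigma$-free set at most once, and lexicographic products then spread this advantage over all the patterns. We keep this framework from [\ref{st}], but replace two of the families of lines by families of zigzags.

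The gain comes from the following effect. Call the two kinds of zigzag `columns' and `diagonals', and divide space into layers of two alternating kinds. In a layer of the first kind, a column rises vertically, while a diagonal stays almost level and moves one unit to the left at each step. In a layer of the second kind, a column moves one unit to the right for each unit that it rises, while a diagonal rises one unit at each step without moving left. In either layer, the diagonal moves left at speed about $1$ relative to the columns around it. Relative to the \emph{average} direction of the columns, however, its average speed is only about $\tfrac12+\tfrac12\cdot\tfrac12 = \tfrac34$. Diagonals therefore stay longer in a box aligned with the columns, and fewer of them are needed to cover it. We repeat this on many scales.

Averaging over alternating layers is the familiar device of lamination from the calculus of variations (see [\ref{muller}]). Lattice examples are also known not to be extremal in two neighbouring problems. Alberti, Cs\"ornyei and Preiss answered in the negative a question of Matou\v{s}ek on subsets that are Lipschitz in one coordinate (see [\ref{matousek}]), and there are $2$-comparable subsets of $\{1,\dotsc,n\}^3$ of size polynomially larger than $n^{3/2}$ (see Gowers and Long [\ref{gl}]). We do not use these results. Our proofs rely only on two classical facts about linear forms, which are stated before Lemma~\ref{forms}.

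\section{Configurations}

We write $[n]$ for $\{0,\dotsc,n-1\}$. Tuples are always ordered lexicographically. If $X$ takes values in a linearly ordered set, then $-X$ denotes the same function with the order reversed. We say that $a,a'$ \emph{compare as} $c,c'$ if the same one of the relations $<,=,>$ holds for both pairs.

It is convenient to treat the position of a vector in the sequence as one more coordinate, and to allow ties. A \emph{$d$-configuration} is a finite nonempty set $P$ together with functions $o_1,\dotsc,o_{d+1}$ from $P$ to linearly ordered sets. A \emph{type} is an element of $\{+,-\}^{d+1}$ considered up to negation, so there are $2^d$ types. Two elements of $P$ \emph{have type $\sigma$} if they can be named $p,p'$ so that $o_r(p)<o_r(p')$ whenever $\sigma_r = +$, and $o_r(p)>o_r(p')$ whenever $\sigma_r = -$. A \emph{$\sigma$-chain} is a set in which every two distinct elements have type $\sigma$. Let $w_\sigma(P)$ be the least number of $\sigma$-chains that cover $P$, and let
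\[ w(P) = \prod_\sigma w_\sigma(P), \]
where the product is over all types. Note that $1 \le w_\sigma(P) \le |P|$.

The lexicographic product argument of [\ref{st}] reduces our task to finding one good configuration. We include the proof.

\begin{lemma}\label{product}
If $P$ is a $d$-configuration with $|P| \ge 2$ and $w(P) \le |P|^{2^d\gamma}$, then $m(n,d) = O(n^\gamma)$.
\end{lemma}
\begin{proof}
Make the product of two configurations into a configuration by setting $o_r(p_1,p_2) = (o_r(p_1),o_r(p_2))$. A product of $\sigma$-chains is a $\sigma$-chain, so each $w_\sigma$ is submultiplicative. Let $P'$ be the product of the $2^d$ configurations obtained from $P$ by reversing a subset of $o_2,\dotsc,o_{d+1}$. These reversals carry any given type to each type exactly once, so $w_\sigma(P') \le w(P) \le |P'|^\gamma$ for every $\sigma$.

Given $n$, choose $n$ elements from a power of $P'$ whose size is between $n$ and $|P'|n$. Break the ties in each $o_r$ arbitrarily; chains remain chains. List the elements in increasing order of $o_1$, and replace each by the vector of its ranks in $o_2,\dotsc,o_{d+1}$. For each $\sigma \in \{+,-\}^d$, a $\sigma$-free set meets each $(+,\sigma)$-chain at most once, and so has size at most $(|P'|n)^\gamma$.
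\end{proof}

For a positive integer $B$ and a tuple $a \in \bZ^k$, let $\val_B(a) = \sum_{j=1}^k a_jB^{k-j}$. We will use digits that need not lie in $[B]$. The next lemma holds because $\sum_{i<j}(B-1)B^i < B^j$.

\begin{lemma}\label{digits}
If $a,a' \in \bZ^k$ and $|a_j-a_j'|<B$ for all $j$, then $\val_B(a),\val_B(a')$ compare as $a,a'$.
\end{lemma}

\section{Columns and diagonals}

A \emph{stack} is a finite set $S \subseteq \bZ^3$ together with a function $X$ from $S$ to a linearly ordered set. We write its points as $p = (x,y,z)$, $p' = (x',y',z')$, and so on. A \emph{row} is a nonempty set consisting of all points of $S$ with given values of $x$ and $z$. A subset of $S$ is
\begin{itemize}
\item a \emph{column} if any two distinct points in it can be named $p,p'$ so that $y=y'$, $z<z'$ and $X(p)<X(p')$, and
\item a \emph{diagonal} if any two distinct points in it can be named $p,p'$ so that $y<y'$, $z<z'$ and $X(p)>X(p')$.
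\end{itemize}

The following lemma gives the construction on a single scale. For large parameters, it covers about $\tfrac43N^2M$ points with about $\tfrac43N^2$ columns and about $NM$ diagonals. Thus a typical diagonal has about $\tfrac43N$ points, although $x$ takes only $N$ values.

\begin{lemma}\label{block}
Let $T \ge 2$ be an integer, and let
\[ K = 2T+3, \qquad W = KT-\tfrac{K+1}{2}, \qquad \theta = \tfrac{3K+1}{4K}. \]
Let $N,Y,M$ be positive integers with $N = \theta Y$, let $L = Y+K$, and let
\[ Q = \{(x,y,z) \in [N]\times\bZ\times[M] \colon 0 \le x+\theta y<N\}. \]
Then each row of $Q$ has $Y$ points with consecutive values of $y$, we have $|Q| = NYM$, and $|y|<Y$ on $Q$. Moreover, there is a function $X$ that makes $Q$ a stack in which
\begin{enumerate}[(i)]
\item\label{bslice} if $z=z'$ and $x<x'$, then $X(p)<X(p')$,
\item\label{brow} on each row, $X$ is a nondecreasing function of $y$ that takes at most $\frac{YT}{W-1}+2$ values,
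\item\label{bcol} $Q$ is covered by at most $Y(N+W+1)$ columns, and
\item\label{bdiag} $Q$ is covered by at most $\frac{KT}{W}(N+K)(M+(K+1)L)$ diagonals, on each of which any two values of $y$ differ by less than $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $x \in [N]$, the condition on $y$ is that $-x/\theta \le y<Y-x/\theta$. This gives the first assertions.

For each $c \in \bZ$, call the set of integers in $(2cW,(2c+1)W)$ an \emph{open band}, and the set of integers in $[(2c+1)W,(2c+2)W]$ a \emph{closed band}. The bands partition $\bZ$, and each has at least $W-1$ elements. Number them in increasing order, and let $\beta(\psi)$ be the number of the band containing $\psi$. For a point $p = (x,y,z)$ of $\bZ^3$, let
\[ \zeta = \fl{z/K}, \qquad s = x+\fl{\zeta/2}, \qquad \psi = Ty-\zeta, \]
noting that $(x,y,z) \mapsto (s,y,z)$ is a bijection of $\bZ^3$. Define
\[ X(p) = \begin{cases} (s,\beta(\psi),-\zeta,z) & \text{if $\psi$ is in an open band,}\\ (s,\beta(\psi),0,z) & \text{if $\psi$ is in a closed band.}\end{cases} \]
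Now (\ref{bslice}) is immediate. On a row, $s,\zeta$ and $z$ are constant, while $\psi$ increases with $y$ and ranges over an interval of length less than $YT$. This interval meets at most $\frac{YT}{W-1}+2$ bands, giving (\ref{brow}).

Define $\alpha\colon \bZ\to\bZ$ by setting $\alpha(0)=0$, and letting $\alpha(\psi+1)-\alpha(\psi)$ be $0$ if $\psi$ and $\psi+1$ lie in the same closed band, and $1$ otherwise. The increments alternate between $W$ ones and $W$ zeros, so $0 \le \alpha(\psi)-\psi/2 \le W/2$.

\begin{claim}\label{columns}
The sets on which $y$ and $s+\alpha(\psi)$ take prescribed values meet $Q$ in columns, and at most $Y(N+W+1)$ of them meet $Q$.
\end{claim}
\begin{proof}[Subproof]
Such a subset of $\bZ^3$ has one point for each value of $z$. Increase $z$ by one. If $\zeta$ does not change, then only the last entry of $X$ changes, and it increases. Otherwise $\psi$ decreases by one. If its old and new values lie in the same closed band, then $s$ is unchanged, and again only the last entry of $X$ changes. If they do not, then $s$ increases by one. So $X$ increases in every case.

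For fixed $y$, the values of $x$ that occur in $Q$ form an interval of, say, $n_y$ integers. Since
\[ -\tfrac12 \le s+\alpha(\psi)-x-\tfrac12Ty \le \tfrac12W, \]
the integer $s+\alpha(\psi)$ takes at most $n_y+\frac{W+1}{2}$ values on the points of $Q$ with this $y$. Fewer than $2Y$ values of $y$ occur, and $\sum_y n_y = NY$, so the bound follows.
\end{proof}

This gives (\ref{bcol}). For $e \in \bZ$, call the step from $e$ to $e+1$ \emph{steep} if the residue of $e$ modulo $2K$ is in $[K]$, and \emph{shallow} otherwise. Define $\lambda,\rho\colon\bZ\to\bZ$ by setting $\lambda(0)=\rho(0)=0$, and letting $(\lambda,\rho)$ increase by $(0,K)$ at each steep step and by $(1,1)$ at each shallow step. For $a,j \in \bZ$, let $\Gamma(a,j)$ be the set of points with
\[ (s,y,z) = \bigl(a-\lambda(e),\ e+1+\fl{j/(KT)},\ j+\rho(e)\bigr) \quad\text{for some } e \in \bZ. \]

\begin{claim}\label{isdiagonal}
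Each set $\Gamma(a,j)\cap Q$ is a diagonal.
\end{claim}
\begin{proof}[Subproof]
Both $y$ and $z$ increase strictly with $e$. At a shallow step $s$ decreases, and hence so does $X$. A maximal run of steep steps visits the integers $e = 2Kc+r$ with $0 \le r \le K$, for some $c \in \bZ$. At these points $\zeta = \fl{j/K}+(K+1)c+r$, and so
\[ \psi = 2cW+r(T-1)+T-j', \]
where $j' = \fl{j/K}-T\fl{j/(KT)} \in [T]$. It follows that
\[ 1 \le \psi-2cW \le K(T-1)+T = W-1, \]
so the whole run lies in one open band. Each of its steps fixes $s$ and increases $\zeta$, and therefore decreases $X$.
\end{proof}

\begin{claim}\label{countj}
The sets $\Gamma(a,j)$ cover $\bZ^3$, and at most $\frac{KT}{W}(M+(K+1)L)$ values of $j$ occur among those that meet $Q$.
\end{claim}
\begin{proof}[Subproof]
Let $\mu = \frac{K+1}2$. We have $0 \le \rho(e)-\mu e \le \binom K2$ and $1-\frac{\mu}{KT} = \frac{W}{KT}$, so each point of $\Gamma(a,j)$ satisfies
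\begin{equation}\label{jrange}
-\mu \le z-\mu y-\tfrac{W}{KT}\,j \le \tbinom K2.
\end{equation}
Fix $y$. The $z$-coordinate of the point of $\Gamma(a,j)$ with this value of $y$ is $j+\rho(y-1-\fl{j/(KT)})$. As $j$ increases by one, this integer increases by at most one, and by (\ref{jrange}) it tends to $\pm\infty$ as $j \to \pm\infty$. It therefore takes every integer value. Varying $a$ then gives every value of $s$, so the sets cover $\bZ^3$.

On $Q$, the quantity $z-\mu y$ lies in an interval of length $M+(K+1)Y$. By (\ref{jrange}), the relevant values of $j$ lie in an interval of length
\[ \tfrac{KT}{W}\bigl(M+(K+1)Y+\tfrac12(K^2+1)\bigr). \]
The bound follows, since $KT>W$ and $\frac12(K^2+1)+1 \le K(K+1)$.
\end{proof}

Finally, along $\Gamma(a,j)$ the quantity $s-\frac{z}{2K}+\theta y$ increases by $\frac{K+1}{4K}$ at each steep step, and decreases by the same amount at each shallow step. It thus stays in an interval of length $\frac{K+1}4$. Since $x = s-\fl{z/(2K)}$ and $\frac{K+1}{4}+1 \le \frac K2$, there is a real number $\kappa_j$, independent of $a$, such that
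\[ a+\kappa_j \le x+\theta y \le a+\kappa_j+\tfrac K2 \quad\text{on } \Gamma(a,j). \]
Hence, for each $j$, at most $N+K$ of the sets $\Gamma(a,j)$ meet $Q$. Furthermore, two points of $\Gamma(a,j)\cap Q$ satisfy $\theta|y-y'| < N+K/2$; as $\theta>1/2$, this gives $|y-y'|<L$. Together with (\ref{isdiagonal}) and (\ref{countj}), this proves (\ref{bdiag}).
\end{proof}

We now pass to many scales. Let $Q$ be as in Lemma~\ref{block}, let $Q_0 \subseteq Q$, and let $k \ge 1$. To points $p_j = (x_j,y_j,z_j)$ of $Q_0$, for $1 \le j \le k$, associate the point
\[ p = \bigl(\val_N(x_1,\dotsc,x_k),\ \val_L(y_1,\dotsc,y_k),\ \val_M(z_1,\dotsc,z_k)\bigr). \]
The first and last coordinates of $p$ determine the row of each $p_j$. Since $y$ varies by less than $L$ on a row, Lemma~\ref{digits} shows that $p$ determines $p_1,\dotsc,p_k$; we call these its \emph{digits}. Let $Q_0^{(k)}$ be the stack of all such points, with $X(p) = (X(p_1),\dotsc,X(p_k))$. Given subsets $F_1,\dotsc,F_k$ of $Q$, their \emph{product} is the set of $p \in Q_0^{(k)}$ with $p_j \in F_j$ for each $j$.

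\begin{lemma}\label{power}
The stack $Q_0^{(k)}$ has $|Q_0|^k$ points, each with $x \in [N^k]$, $|y|<L^k$ and $z \in [M^k]$. A product of $k$ columns of $Q$ is a column, and a product of $k$ of the diagonals in Lemma~\ref{block}(\ref{bdiag}) is a diagonal.
\end{lemma}
\begin{proof}
The bound on $y$ holds because $|y_j| \le L-1$ for each $j$. For two points in a product of columns or of diagonals, the first digit at which they differ decides the comparison of both $z$ and $X$. On a product of columns, $y$ is constant. On a product of the given diagonals, the same digit decides the comparison of $y$, by Lemma~\ref{digits}.
\end{proof}

\section{The plane}

Columns and diagonals will provide the chains of two of the four types. The other two come from the rows and from the sets on which $y$ and $z$ are constant, which we lengthen by adding a new coordinate $t$. We now restate and prove Theorem~\ref{mainplane}.

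\begin{theorem}
There is a $2$-configuration $P$ with $|P| \ge 2$ and $w(P) \le |P|^{2.4984}$. Consequently, $m(n,2) = O(n^{0.6246})$.
\end{theorem}
\begin{proof}
Let $Q$ be as in Lemma~\ref{block}, with parameters to be chosen, and let $C$ and $D$ be the numbers of columns and diagonals in its two covers. For $p \in Q^{(k)}$, let
\[ X^*(p) = (X(p_1),y_1,\dotsc,X(p_k),y_k). \]
By Lemma~\ref{block}(\ref{bslice}), distinct points with the same value of $z$ have distinct values of $X^*$. Let $P = [M^k]\times Q^{(k)}$, and for $(t,p) \in P$ with $p = (x,y,z)$, let
\[ o_1 = (t,X^*(p)), \qquad o_2 = (t,y,-z,X^*(p)), \qquad o_3 = (z,y,-X^*(p)). \]

\begin{claim}\label{fourtypes}
$w(P) \le 8(NLCDM^4)^k$.
\end{claim}
\begin{proof}[Subproof]
Consider two distinct elements with the same values of $x$ and $z-t$. If $t<t'$, then $z<z'$, and they have type $(+,+,+)$. If $t=t'$, then $p_j$ and $p_j'$ lie in the same row for every $j$. At the first digit where they differ, we may assume that $y_j<y_j'$. Then $y<y'$ by Lemma~\ref{digits}, and $X^*(p)<X^*(p')$ by Lemma~\ref{block}(\ref{brow}), so the type is again $(+,+,+)$. Thus $w_{(+,+,+)}(P) \le 2N^kM^k$.

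Next, consider two distinct elements with the same values of $y$ and $z+t$. If $t<t'$, then $z>z'$, and they have type $(+,+,-)$. If $t=t'$, then $z=z'$, so all three comparisons are decided by $X^*$, and the type is again $(+,+,-)$. Thus $w_{(+,+,-)}(P) \le 4L^kM^k$.

On a product of columns or of diagonals, $X^*$ and $X$ give the same order, since both are decided at the first differing digit. By Lemma~\ref{power}, fixing $t$ and letting $p$ range over a product of columns gives a $(+,-,+)$-chain, and doing so for a product of the diagonals gives a $(-,+,+)$-chain. So $w_{(+,-,+)}(P) \le M^kC^k$ and $w_{(-,+,+)}(P) \le M^kD^k$. We have now accounted for all four types.
\end{proof}

Let $n_0 = NYM^2$, so $|P| = n_0^k$. By Lemma~\ref{block},
\[ \frac{NLCDM^4}{n_0^{5/2}} \le \sqrt\theta\cdot\frac LY\cdot\frac{N+W+1}{N}\cdot\frac{KT}{W}\cdot\frac{N+K}{N}\cdot\frac{M+(K+1)L}{M}. \]
Take $T=36$, so that $K=75$, $W=2662$ and $\theta = 113/150$. Take $N = 452000$, $Y = 600000$ and $M = 10^{10}$. Using $\ln(1+u) \le u$, the logarithm of the right side is at most
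\[ \frac12\ln\frac{113}{150}+\frac{75}{600000}+\frac{2663}{452000}+\frac{38}{2662}+\frac{75}{452000}+\frac{76\cdot 600075}{10^{10}}. \]
The first term is less than $-0.1416$ and the others sum to less than $0.0251$, so the total is less than $-0.116$. Also $n_0 = 2.712\cdot10^{31}$, so $\ln n_0<72.5$. As $0.116/72.5 = 0.0016$, we obtain $NLCDM^4<n_0^{2.4984}$. By (\ref{fourtypes}), the configuration $P$ is as required when $k$ is large. Since $2.4984 = 4\cdot0.6246$, the bound on $m(n,2)$ follows from Lemma~\ref{product}.
\end{proof}

\section{Higher dimensions}

In general, the chains of most types will be straight lattice lines, and we must ensure that $X$ orders each such line just as $x$ does. This can be arranged by deleting a few points from $Q$. Since we no longer seek an explicit exponent, it will be enough to gain an arbitrarily large constant factor $G$.

\begin{lemma}\label{robust}
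For all integers $G \ge 4$ and $H \ge 1$, there are positive integers $A,Z$ and a stack $S \subseteq [A]\times[GA]\times[Z]$ such that
\begin{enumerate}[(i)]
\item\label{rsize} $|S| \ge \frac15GA^2Z$,
\item\label{rcover} $S$ is covered by at most $GA^2$ columns, and by at most $2AZ$ diagonals, and
\item\label{rorder} if $p,p' \in S$ satisfy $z=z'$ and $|y-y'| \le H\max(1,|x-x'|)$, then $X(p),X(p')$ compare as $x,x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $k \ge 1$ so that $G/4<(4/3)^k \le G/3$. Apply Lemma~\ref{block} with $T$ large, $N = (3K+1)K^2$, $Y = 4K^3$ and $M = K^5$. As $T \to \infty$, both $Y$ and $L$ are $(\frac43+o(1))N$, and $Q$ is covered by at most $(\frac43+o(1))N^2$ columns and at most $(1+o(1))NM$ diagonals.

Obtain $Q_0$ from $Q$ by deleting each point $p$ whose row contains a point $p'$ with $y<y' \le y+H+1$ and $X(p') \ne X(p)$. By Lemma~\ref{block}(\ref{brow}), each row loses at most $(H+1)(\frac{YT}{W-1}+2) = o(Y)$ points. Any two points of $Q_0$ in the same row with $|y-y'| \le H+1$ have the same value of $X$.

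Let $A = N^k$ and $Z = M^k$. For large $T$ we have $2L^k \le GA$, so a translate $S$ of $Q_0^{(k)}$ in the $y$-direction lies in the required box. By Lemma~\ref{power} and the choice of $k$, it satisfies (\ref{rsize}) and (\ref{rcover}) for large $T$. We may also assume that $K \ge H+1$.

Let $p,p' \in Q_0^{(k)}$ be as in (\ref{rorder}). They have $z_j = z_j'$ for all $j$. Let $\ell \in \{0,\dotsc,k\}$ be maximal such that $x_j = x_j'$ for all $j \le \ell$.

\begin{claim}\label{prefix}
$X(p_j) = X(p_j')$ for all $j \le \ell$.
\end{claim}
\begin{proof}[Subproof]
We may assume that $\ell \ge 1$. For $j \le \ell$, the digits $p_j,p_j'$ lie in the same row, so $|y_j-y_j'|<Y$. Let $\Delta_i = \sum_{j=1}^i(y_j-y_j')L^{i-j}$. We have $|x-x'|<N^{k-\ell}$, so $|y-y'| \le HL^{k-\ell}$. The digits after the $\ell$th contribute less than $2L^{k-\ell}$ in absolute value to $y-y'$, and therefore $|\Delta_\ell| \le H+1$.

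Now $\Delta_\ell = L\Delta_{\ell-1}+y_\ell-y_\ell'$. If $\Delta_{\ell-1} \ne 0$, then $|\Delta_\ell|>L-Y = K \ge H+1$, a contradiction. So $\Delta_{\ell-1} = 0$, and Lemma~\ref{digits} gives $p_j = p_j'$ for $j<\ell$. Moreover $|y_\ell-y_\ell'| \le H+1$, so $X(p_\ell) = X(p_\ell')$ by the definition of $Q_0$.
\end{proof}

If $\ell = k$, then $x=x'$ and $X(p) = X(p')$. Otherwise, (\ref{prefix}) and Lemma~\ref{block}(\ref{bslice}) show that $X(p),X(p')$ compare as the distinct integers $x_{\ell+1},x_{\ell+1}'$, which compare as $x,x'$.
\end{proof}

Next we apply this construction to each of $q$ coordinates in turn. Suppose that $X_1,\dotsc,X_q$ are functions from a finite set of points $(u,z) \in \bZ^q\times\bZ$ to linearly ordered sets. Call a subset \emph{rising} if it can be listed so that $z$ and all the $X_r$ strictly increase, and \emph{falling} if it can be listed so that $z$ strictly increases while all the $X_r$ strictly decrease.

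\begin{lemma}\label{cube}
For all integers $q \ge 2$, $G \ge 4$ and $J \ge 1$, there are positive integers $U,V$, a set $S \subseteq [U]^q\times[V]$, and functions $X_1,\dotsc,X_q$ on $S$ such that
\begin{enumerate}[(i)]
\item\label{csize} $|S| \ge (5\cdot2^q)^{-q}\,U^qV$,
\item\label{ccover} $S$ is covered by at most $U^q$ rising sets, and by at most $U^{q-1}V/G$ falling sets, and
\item\label{corder} if $(u,z),(u',z) \in S$ and $0<\|u'-u\|_\infty \le J(u_r'-u_r)$, then $X_r(u,z)<X_r(u',z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_0 \subseteq [A]\times[GA]\times[Z]$ be the stack given by Lemma~\ref{robust} with $H = 2JG$. Write $j^+ = j+1$ for $1 \le j<q$, and $q^+ = 1$. For $1 \le j \le q$, let
\[ S_j = \{(u,z) \in [GA]^q\times[Z] \colon (u_j,GA-1-u_{j^+},z) \in S_0\}. \]
On $S_j$, let $X_{j,j}(u,z) = X(u_j,GA-1-u_{j^+},z)$, and let $X_{j,r}(u,z) = (u_r,z)$ for $r \ne j$. We have $|S_j| \ge \frac15G^{q-1}A^qZ$.

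Choosing a column of $S_0$, and fixing $u_r$ for each $r \notin \{j,j^+\}$, gives a rising subset of $S_j$. Choosing a diagonal of $S_0$, and fixing $u_r-u_{j^+}$ for each $r \notin \{j,j^+\}$, gives a falling subset. Thus $S_j$ is covered by at most $G^{q-1}A^q$ rising sets, and by at most $2AZ(2GA)^{q-2}$ falling sets.

Let $B_{j,r} = 2A$ if $j=r$, and $B_{j,r} = 2GA$ otherwise. Let $\pi_{j,r} = \prod_{i=j+1}^q B_{i,r}$, let $U = 2^qG^{q-1}A^q$, and let $V = Z^q$. To points $(u^j,z^j) \in S_j$, for $1 \le j \le q$, associate the point $(u,z)$ with
\[ u_r = \sum_{j=1}^q\pi_{j,r}u^j_r \qquad\text{and}\qquad z = \val_Z(z^1,\dotsc,z^q). \]
Since $u^j_r \in [B_{j,r}]$ and $\prod_jB_{j,r} = U$, these are mixed-radix expansions, and they define an injection into $[U]^q\times[V]$. Let $S$ be its image, and let
\[ X_r(u,z) = \bigl(X_{1,r}(u^1,z^1),\dotsc,X_{q,r}(u^q,z^q)\bigr). \]
Then (\ref{csize}) holds. Products of rising sets are rising, and products of falling sets are falling. This gives (\ref{ccover}), since
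\[ (G^{q-1}A^q)^q \le U^q \qquad\text{and}\qquad \bigl(2AZ(2GA)^{q-2}\bigr)^q = U^{q-1}V/G. \]

Let $(u,z)$ and $(v,z)$ be points of $S$ with $0<\|v-u\|_\infty \le J(v_r-u_r)$, arising from points $(u^j,z^j)$ and $(v^j,z^j)$. Then $(u_r^1,\dotsc,u_r^q)<(v_r^1,\dotsc,v_r^q)$. For $j \ne r$, the two values of $X_{j,r}$ compare as $u^j_r,v^j_r$. To prove (\ref{corder}), we may therefore assume that $u_r^j = v_r^j$ for all $j<r$, and it suffices to show that the two values of $X_{r,r}$ compare as $u^r_r,v^r_r$.

Let $s = r^+$, and let $\delta = |v^r_r-u^r_r|$ and $\delta' = |v^r_s-u^r_s|$. Then
\[ v_r-u_r<(\delta+1)\pi_{r,r} \le (\delta+1)G\pi_{r,s}. \]
On the other hand, $v_s-u_s$ differs by less than $\pi_{r,s}$ from $(2GAi\pm\delta')\pi_{r,s}$, for some integer $i$ and some choice of sign. As $\delta'<GA$, we have $|2GAi\pm\delta'| \ge \delta'$, and so $|v_s-u_s|>(\delta'-1)\pi_{r,s}$. It follows that
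\[ \delta' \le JG(\delta+1) \le H\max(1,\delta), \]
and Lemma~\ref{robust}(\ref{rorder}) gives the required comparison.
\end{proof}

It remains to choose the linear forms. We use two classical facts. The first is Schl\"afli's formula (see [\ref{cover}]): if $q \le d+1$ and every $q$ of $d+1$ linear forms on $\bR^q$ are linearly independent, then exactly $2b(d,q)$ elements of $\{+,-\}^{d+1}$ occur as the vector of their signs at a point. The second is Gordan's theorem: finitely many linear forms are simultaneously positive at some point unless a nontrivial nonnegative combination of them is zero.

Say that a list of $d+1$ forms \emph{realises} a type $\sigma$ if its vector of signs is $\sigma$ at some point. Such points form an open cone, so the point can be chosen in $\bZ^q$.

\begin{lemma}\label{forms}
Let $2 \le q \le d$. There are lists $f_1,\dotsc,f_{d+1}$ and $g_1,\dotsc,g_{d+1}$ of linear forms on $\bR^q$, and a set $\Sigma$ of $b(d,q)-1$ types, such that
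\begin{enumerate}[(i)]
\item\label{fz} the coefficient of the last variable in $f_r$ is zero for $r \le q$ and positive for $r>q$,
\item\label{gcoord} $g_r(u) = u_r$ for $r \le q$, and
\item\label{common} each type in $\Sigma$ is realised by both lists, and is not constant on its first $q$ entries.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the variables as $t_1,\dotsc,t_{q-1},z$. Let $f_r = t_r$ for $r<q$, and let $f_q = -(t_1+\dotsb+t_{q-1})$. Choose the remaining $f_r$ generically with positive coefficient of $z$, so that every $q$ of the forms are independent, except for the first $q$. The minimal dependent sets are then $\{f_1,\dotsc,f_q\}$ and the $(q+1)$-element sets that do not contain it.

Let $g_q = f_q+\varepsilon z$, and let $g_r = f_r$ for $r \ne q$. For small $\varepsilon>0$, every $q$ of the $g_r$ are independent, and for each minimal dependent set of $q+1$ of the $f_r$, the linear dependency among the corresponding $g_r$ has the same signs. The $g_r$ realise $b(d,q)$ types. At a point where $g_1,\dotsc,g_q$ are all positive, we have $0<t_r<\varepsilon z$ for each $r<q$, so the other $g_r$ are also positive if $\varepsilon$ is small. Hence exactly one of the realised types is constant on its first $q$ entries. Let $\Sigma$ be the set of the others.

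Suppose that the $f_r$ do not realise some $\sigma \in \Sigma$. By Gordan's theorem, a nontrivial nonnegative combination of the forms $\sigma_rf_r$ is zero. The support of such a combination, if chosen minimal, is a minimal dependent set. It is not $\{f_1,\dotsc,f_q\}$, because $\sigma$ is not constant on its first $q$ entries. So it has size $q+1$, and a nontrivial nonnegative combination of the forms $\sigma_rg_r$ is also zero, a contradiction. This gives (\ref{common}). Since $g_1,\dotsc,g_q$ are independent, a linear change of variables in the second list gives (\ref{gcoord}) without altering the types it realises.
\end{proof}

We can now restate and prove Theorem~\ref{main}.

\begin{theorem}
For every integer $d \ge 2$, there is a $d$-configuration $P$ with $w(P)<|P|^{2^de_d}$. Consequently, $m(n,d) = O(n^{e_d-\varepsilon_d})$ for some $\varepsilon_d>0$.
\end{theorem}
\begin{proof}
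The ratio $b(d,q)/q$ equals $(2^d-1)/d$ at $q=d$, which exceeds its values $1$ and $2^d/(d+1)$ at $q=1$ and $q=d+1$. So it is maximised by some $q$ with $2 \le q \le d$. Let $b = b(d,q)$, so that $2^de_d = 2^d-b/q$.

Let $f_r$, $g_r$ and $\Sigma$ be given by Lemma~\ref{forms}. For each $\sigma \in \Sigma$, choose $a_\sigma,c_\sigma \in \bZ^q$ at which the first and second lists respectively have signs $\sigma$. By Lemma~\ref{forms}(\ref{gcoord}), no entry of $c_\sigma$ is zero. Let $J = \max_\sigma\|c_\sigma\|_\infty$. These choices depend only on $d$, as do all the implicit constants below.

Let $G \ge 4$ be an integer, and let $S \subseteq [U]^q\times[V]$ be given by Lemma~\ref{cube}. Let $P$ be the set of triples $(t,z,u)$ with $t \in [V]^{q-1}$ and $(u,z) \in S$, and let
\[ o_r(t,z,u) = \begin{cases} (f_r(t,z),X_r(u,z)) & \text{if } r \le q,\\ (f_r(t,z),g_r(u)) & \text{if } r>q. \end{cases} \]
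Writing $R = UV$, we have $|P| = \Theta(R^q)$.

\begin{claim}\label{straight}
$w_\sigma(P) = O(R^{q-1})$ for each $\sigma \in \Sigma$.
\end{claim}
\begin{proof}[Subproof]
Partition $P$ according to the cosets $(t,z)+\bZ a_\sigma$ and $u+\bZ c_\sigma$. Each coset that meets a cube contains a point of the cube within bounded distance of its boundary, so there are $O(V^{q-1}U^{q-1})$ classes.

Consider two distinct elements of one class. If they differ in $(t,z)$, then every comparison is decided by $f_r$, and they have type $\sigma$. Otherwise, we may name them so that $u'-u$ is a positive multiple of $c_\sigma$. For $r>q$, the form $g_r$ changes with sign $\sigma_r$. For $r \le q$, the difference $u_r'-u_r$ has sign $\sigma_r$ and $\|u'-u\|_\infty \le J|u_r'-u_r|$, so $X_r$ changes in the same direction by Lemma~\ref{cube}(\ref{corder}). Thus each class is a $\sigma$-chain.
\end{proof}

Let $\tau$ be the type with all entries $+$, and let $\tau'$ be the type whose first $q$ entries are $-$ and whose other entries are $+$. They are distinct because $q \le d$, and neither is in $\Sigma$. By Lemma~\ref{forms}(\ref{fz}), fixing $t$ and letting $(u,z)$ range over a rising set gives a $\tau$-chain, and doing so for a falling set gives a $\tau'$-chain. Therefore
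\[ w_\tau(P)\,w_{\tau'}(P) \le V^{q-1}U^q\cdot V^{q}U^{q-1}/G = R^{2q-1}/G. \]
Use (\ref{straight}) for the $b-1$ types in $\Sigma$, and the trivial bound $R^q$ for the remaining $2^d-b-1$ types. Since
\[ (q-1)(b-1)+(2q-1)+q(2^d-b-1) = q2^d-b, \]
we obtain $w(P) = O(R^{q2^d-b}/G) = O(|P|^{2^de_d}/G)$.

The implicit constant does not depend on $G$, so $w(P)<|P|^{2^de_d}$ for large $G$. This forces $|P| \ge 2$, and so $w(P) \le |P|^{2^d(e_d-\varepsilon_d)}$ for some $\varepsilon_d>0$. The theorem now follows from Lemma~\ref{product}.
\end{proof}

\section{References}
\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{cao}
H. Cao,
The Szab\'o--Tardos problem on 2-dimensional Erd\H{o}s--Szekeres theorem,
arXiv:2612.14684 (2026).

\item\label{cover}
T. M. Cover,
Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition,
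IEEE Trans. Electron. Comput. EC-14 (1965), 326--334.

\item\label{es}
P. Erd\H{o}s and G. Szekeres,
A combinatorial problem in geometry,
Compositio Math. 2 (1935), 463--470.

\item\label{gl}
W. T. Gowers and J. Long,
The length of an $s$-increasing sequence of $r$-tuples,
Combin. Probab. Comput. 30 (2021), 686--721.

\item\label{loh}
P.-S. Loh,
Directed paths: from Ramsey to Ruzsa and Szemer\'edi,
arXiv:1505.07312 (2015).

\item\label{matousek}
J. Matou\v{s}ek,
A lower bound on the size of Lipschitz subsets in dimension 3,
Combin. Probab. Comput. 12 (2003), 427--430.

\item\label{muller}
S. M\"uller,
Variational models for microstructure and phase transitions,
in Calculus of Variations and Geometric Evolution Problems, Lecture Notes in Math. 1713, Springer (1999), 85--210.

\item\label{st}
T. Szab\'o and G. Tardos,
A multidimensional generalization of the Erd\H{o}s--Szekeres lemma on monotone subsequences,
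Combin. Probab. Comput. 10 (2001), 557--565.

\item\label{twy}
J. Tidor, V. Y. Wang and B. Yang,
1-color-avoiding paths, special tournaments, and incidence geometry,
arXiv:1608.04153 (2016).

\end{list}
\end{document}
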